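# Energy-conserving weak solutions of the planar "rigid body + Euler" system with vortex-sheet data of arbitrary sign

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Setting

Let $S\subset\mathbb R^2$ be a smooth, compact, simply connected body with mass $m$, moment of inertia $\mathcal J$ and centre of mass $0$. Put $F=\mathbb R^2\setminus S$. In the body frame, with body velocity $V=\ell+rx^\perp$, the system is
$$\partial_tv+((v-V)\cdot\nabla)v+rv^\perp+\nabla q=0,\quad \operatorname{div}v=0\ \text{ in }F,\qquad v\cdot n=V\cdot n\ \text{ on }\partial S,$$
$$m\ell'=\int_{\partial S}qn-mr\ell^\perp,\qquad \mathcal Jr'=\int_{\partial S}x^\perp\cdot qn .$$

Let $\mathcal H$ be the Hilbert space of divergence-free $z\in L^2(\mathbb R^2)$ that equal a rigid field $V_z=\ell_z+r_zx^\perp$ on $S$, with
$$(z,z')=\int_Fz\cdot z'+m\ell_z\cdot\ell_{z'}+\mathcal Jr_zr_{z'},\qquad \|z\|^2=(z,z).$$
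Let $H$ be the decaying harmonic field in $F$ that is tangent to $\partial S$ and has circulation $1$, extended by $0$ to $S$. Velocities are always written $v=\beta H+z$, with $z\in\mathcal H$ and $\beta\in\mathbb R$ fixed. The vorticity is $\omega=\operatorname{curl}v|_F$. The energy is
$$E(v)=\tfrac12\|z\|^2+\beta\int_FH\cdot z .$$
This is the kinetic energy if $\beta=0$, and its finite part otherwise.

Let $\mathcal T$ be the set of $\Psi\in\mathcal H$ that are smooth on $\overline F$ and irrotational outside a ball. A *weak solution* is a weakly continuous curve in $\beta H+\mathcal H$ such that, for all $\Psi\in\mathcal T$,
$$\frac d{dt}(z,\Psi)=\mathcal B(v)\Psi:=\int_Fv\cdot((v-V)\cdot\nabla)\Psi-r\int_Fv^\perp\cdot\Psi-mr\ell^\perp\cdot\ell_\Psi .$$
By density this gives the formulation of [GS1], with time-dependent $C^1_c(\overline F)$ test fields. (The last term, which Newton's law requires, is missing from the arXiv version of [GS1].)

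### Previous results

- Glass and Sueur [GS1] proved global existence for compactly supported $\omega_0\in L^p$, $p>1$. Wang and Xin [WX] treated $\omega_0\in L^1\cap L^p$, $p>4/3$, with finite energy.
- Sueur [S] treated measures when $S$ is a disc, the flow is mirror-symmetric, and $\omega_0\ge0$ in a half-plane.
- For general fixed obstacles, [ILNS] obtains solutions that can be tested up to the boundary when $\omega_0\in L^1$.
- Without a body, Delort [D] treated measures of one sign. Li [L] recently removed the sign condition by convex integration. His theorem contains no energy inequality.
- Demmel and Wiedemann [DW] constructed solutions satisfying the energy inequality for all $L^2$ data on the torus. They do not control the vorticity, and they leave domains with boundary open.

### The result

We obtain the vorticity bound and the energy law together, with a moving boundary and without any sign or symmetry assumption.

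**Theorem.** *If $S$ is a disc, assume that its centre is its centre of mass. Let $v_0\in\beta H+\mathcal H$, and assume that $\omega_0$ is a signed measure with*
$$\int_F\big(1+|x|^2\log(2+|x|)\big)\,d|\omega_0|<\infty ,$$
*for instance any finite measure with bounded support. Then there is a weak solution on $[0,\infty)$ with datum $v_0$ such that:*

1. *$\sup_{t\le T}|\omega(t)|(F)<\infty$ for every $T$;*
2. *$E(v(t))\le E(v_0)$ for every $t$, with equality for almost every $t$;*
3. *if $\omega_0\in L^p$ with $1\le p\le\infty$, then $\omega\in L^\infty_{loc}([0,\infty);L^p)$.*

*The same conclusions hold outside a fixed obstacle $S$, and in the whole plane without a body.*

Off-centre discs are not covered. For $p=1$ and for measures, we do not claim that the solutions are limits of classical ones.

### Outline

We follow a weak limit of classical solutions until it starts to lose energy. The vorticity bound prevents the lost energy from being fully anisotropic (Lemma 4). The corresponding Reynolds stress can therefore be reproduced with strictly less energy. This saving is temporary. We spend it on slowing down the whole motion, which makes it permanent (Section 5). Convex integration then gives an exact solution (Section 3).

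The subsolution framework is due to De Lellis and Székelyhidi [DS]. Cancelling a stress by the time average of a single moving blob is the idea of Bruè, Colombo and Kumar [BCK], and our blobs are variants of the intermittent jets of [BCV]. Gluing classical solutions at accumulating times is also used in [L]. Starting convex integration only after energy is lost is also the strategy of [DW].

## 2. Preliminaries

Rescale so that $S\subset B_1$. For a centred disc the spin is constant and does not affect the fluid, so we impose $r=0$ on all fields. In every case, the body velocity of a field is then determined by its normal trace on $\partial S$.

We use the following standard facts. There is an orthogonal splitting $\mathcal H=\mathcal H_0\oplus\mathcal K$. The space $\mathcal H_0=\{z=0\text{ on }S\}$ is the closure of $\nabla^\perp C_c^\infty(F)$, so it is orthogonal to all curl-free fields in $L^2(F)$. The space $\mathcal K\subset\mathcal T$ of Kirchhoff fields, which are irrotational in $F$, is finite-dimensional. We write
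$$\Psi=\nabla^\perp\varphi^\circ+\Psi^K,\qquad \varphi^\circ=0\text{ on }S .$$
If $\omega$ is a finite measure, then
$$\int_Fz\cdot\nabla^\perp\phi=-\int_F\phi\,d\omega\tag{1}$$
for all bounded $\phi\in C^1(\overline F)$ with $\phi|_{\partial S}=0$ and $\nabla\phi\in L^2$.

**Norms on test fields.** Let $D\Psi=\frac12(\nabla\Psi+\nabla\Psi^T)$, measured in operator norm, and put
$$[\Psi]=\|D\Psi\|_{L^\infty(F)},\qquad\|\Psi\|_*=[\Psi]+\|\Psi\|_{L^2(F\cap B_2)} .$$
Let $\mathcal T^\infty\supset\mathcal T$ consist of all divergence-free $\Psi\in L^2_{loc}$ that are rigid on $S$ and have $[\Psi]<\infty$. Korn's inequality in $L^4$, applied on $F\cap B_\rho$ and on successive dyadic annuli, gives
$$|V_\Psi|+\|\Psi\|_{W^{1,4}(F\cap B_\rho)}\le C_\rho\|\Psi\|_*,\qquad \min_{[\Xi]=0}\|\Psi-\Xi\|_*\le C[\Psi],$$
$$|\Psi(x)|\le C\|\Psi\|_*|x|\log|x|\quad(|x|\ge2),\tag{2}$$
where $|V|=|\ell|+|r|$.

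Let $\mathcal T_\rho$ be the set of $\Psi\in\mathcal T$ that are irrotational outside $B_\rho$. By Laurent expansion, these satisfy $|\Psi|+|x||\nabla\Psi|\le C_\rho\|\Psi\|_*|x|^{-2}$ for $|x|\ge2\rho$. Hence the unit ball of $\mathcal T_\rho$ is precompact in $\mathcal H$.

**Functionals.** Write $\|\cdot\|^*$ and $\|\cdot\|^*_\rho$ for the norms dual to $\|\cdot\|_*$ on $\mathcal T$ and on $\mathcal T_\rho$. We identify $z\in\mathcal H$ with $(z,\cdot)$, and a symmetric matrix field $R\in L^1(F)$, called a *stress*, with $\Psi\mapsto\int_FR:D\Psi$. We write
$$e\preceq(\delta,\varepsilon)\quad\text{if}\quad|e\Psi|\le\delta[\Psi]+\varepsilon\|\Psi\|_*\ \text{ for all }\Psi\in\mathcal T .$$
Let $\mathcal E$ be the space of sums of a stress and a functional bounded on some $W^{1,4}(F\cap B_\rho)$.

We have $\mathcal B(v)=Q(v)+\Lambda(V_v;v)$, where
$$Q(v)\Psi=\int_Fv\otimes v:D\Psi,\qquad\Lambda(V;u)\Psi=-\int_Fu\cdot L_V\Psi-mr\ell_u^\perp\cdot\ell_\Psi,$$
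and $L_V\nabla^\perp\varphi=\nabla^\perp(V\cdot\nabla\varphi)$. Blasius' lemma gives $Q(H)=0$, as in [GS1, proof of Proposition 3].

By the bounds above, $\mathcal B$ is Lipschitz from bounded subsets of $\beta H+\mathcal H$ to $\|\cdot\|_\rho^*$, and
$$|\mathcal B(J)\Psi|\le\|J\|^2[\Psi]+C_\rho|V_J|\,\|J\|\,\|\Psi\|_*\qquad(J\in\mathcal H,\ \Psi\in\mathcal T_\rho).\tag{3}$$

Suppose $u\in\mathbb RH+\mathcal H$ and $y\in\mathcal H$ are irrotational outside $B_\rho$. Cutting off the stream functions of $L_V\Psi$ and $\Psi$ between $B_\rho$ and $B_{2\rho}$ does not change their pairings with $u$ and $y$. So $\Lambda(V;u)$ and $y$ belong to $\mathcal E$, and
$$\|\Lambda(V;u)\|^*\le C_\rho|V|\,\|u\|_{L^{4/3}(B_{2\rho})},\qquad\|y\|^*\le C_\rho\|y\|_{L^{4/3}(B_{2\rho})}.\tag{4}$$

Given a body velocity $V(t)$, call a divergence-free field $Y(t)$ vanishing near $S$ *frozen* if it is at rest in the laboratory frame. Then $\partial_tY=L_VY$, that is, $\partial_tY=\Lambda(V;Y)$ as functionals.

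**Norms on velocities.** Put $\|z\|_\flat=\int|z|(1+|x|)^{-1}dx$ and $\|z\|_Z=\|z\|+\|z\|_\flat$. Let $Z\subset\mathcal H$ be the corresponding Banach space. The energy is continuous on $\beta H+Z$. Put also
$$N(z)=\|z\|+|\omega|(F)+\|z\|^*,$$
$$\tau_\rho(z)=\sup\{(z,\Psi):\Psi\in\mathcal T,\ \Psi=0\text{ in }B_\rho,\ [\Psi]\le1\}.$$
For $\rho\ge2$, a cutoff gives $\tau_\rho(z)\le\|z\|^*\le C_\rho(\|z\|+\tau_\rho(z))$. Let
$$\mathcal X=\{z:N(z)<\infty,\ \tau_\rho(z)\to0\text{ as }\rho\to\infty\}.$$
By (1) and (2), the data of the Theorem have $z_0\in\mathcal X$. We prove the Theorem for all $z_0\in\mathcal X$.

**Lemma 1.** *We have $|\operatorname{curl}z|(\mathbb R^2)+\|z\|_{L^{3/2}}\le CN(z)$. On $N$-bounded sets, weak convergence in $\mathcal H$ implies convergence in $\|\cdot\|_\flat$.*

*Proof.* For the first term we may assume $z\in\mathcal H_0$. Given $\phi\in C_c^\infty(\mathbb R^2)$, let $h$ be the bounded harmonic extension of $\phi|_{\partial S}$ to $F$. Since $\nabla^\perp h\in L^2(F)$ is curl-free, (1) gives
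$$\Big|\int z\cdot\nabla^\perp\phi\Big|=\Big|\int_F(\phi-h)\,d\omega\Big|\le2\|\phi\|_\infty|\omega|(F).$$

Next let $f\in C_c^\infty$ be a vector field with $\|f\|_{L^3}\le1$, and let $\nabla^\perp\phi$ be its Leray projection. Let $\phi_1$ be a radial mollification of $\phi$ at scale $1$. Since $\|\nabla\phi\|_{L^3}\le C$, the functions $\phi-\phi_1$, $\nabla\phi_1$ and $\nabla^2\phi_1$ are bounded by $C$. The first estimate bounds $\int z\cdot\nabla^\perp(\phi-\phi_1)$. Cutting off near $B_2$ bounds $\int z\cdot\nabla^\perp\phi_1$ by $C(\|z\|+\|z\|^*)$. This proves the $L^{3/2}$ bound.

The curl bound gives compactness in $L^1_{loc}$, and the $L^{3/2}$ bound controls the tails of $\|\cdot\|_\flat$. ∎

Fix a smooth $\zeta_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\zeta_\eta(x)=\zeta_0(\eta\log\log|x|)$, with $\zeta_\eta=1$ near the origin. Then $|\nabla^j\zeta_\eta|\le C_j\eta|x|^{-j}/\log|x|$ for $j\ge1$ and $|x|\ge2$.

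**Lemma 2 (truncation).** *Let $\zeta$ be a convex combination of cutoffs $\zeta_{\eta'}$ with $\eta'\le\eta\le1$. Define $P\Psi=\nabla^\perp((1-\zeta)\varphi^\circ)$ on $\mathcal H$, and $\tilde z=z-P^*z$. Then $P^*z\in\mathcal H_0$, the vorticity of $\tilde z$ is $\zeta\omega$, and*
$$N(\tilde z)\le CN(z),\qquad\|\tilde z-\zeta z\|_{L^2}\le C\eta\|z\|,$$
$$|D(\Psi-P\Psi)-\zeta D\Psi|\le C\eta\|\Psi\|_*\quad(\Psi\in\mathcal T).$$
*Moreover $\|\tilde z-\zeta z\|_\flat+\|(1-\zeta)z\|_\flat\to0$ as $\eta\to0$, uniformly on $N$-bounded sets.*

*Proof.* Hardy's inequality $\|\varphi^\circ/(|x|\log|x|)\|_{L^2(|x|>2)}\le C\|\Psi\|$ gives $\|P\Psi-(1-\zeta)\Psi\|_{L^2}\le C\eta\|\Psi\|$. Hence $\|P^*-P\|\le C\eta$, and the $L^2$ estimate follows.

Since $P\mathcal K=0$, we have $P^*z\in\mathcal H_0$. Testing with $\nabla^\perp C_c^\infty(F)$ identifies the vorticity. The pointwise bound follows from (2), and it implies $\|\tilde z\|^*\le C\|z\|^*$. The last claim follows from Lemma 1, interpolation and $\|\cdot\|_\flat\le C\|\cdot\|_{L^{7/4}}$. ∎

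The next lemma lets us handle defects that concentrate on the boundary.

**Lemma 3 (duality).** *Every $e\in\mathcal E$ has a canonical extension to $\mathcal T^\infty$, and any bound $e\preceq(\delta,\varepsilon)$ persists there. If $e\preceq(\delta,0)$ and $\delta'>\delta$, then $e$ is a stress $R\ge0$ with $\int\operatorname{tr}R=\delta'$.*

*Proof.* We claim that each $\Psi=\nabla^\perp\varphi\in\mathcal T^\infty$ is a locally uniform limit of fields $\Psi_j\in\mathcal T$ with $\limsup[\Psi_j]\le[\Psi]$. Then $D\Psi_j\to D\Psi$ weakly-* in $L^\infty$, and $\Psi_j\to\Psi$ weakly in each $W^{1,4}(F\cap B_\rho)$. This gives the first assertion.

Replacing $\varphi$ by $\zeta_\eta\varphi$ and using (2), we may assume that $\varphi$ has compact support. Let $f$ map the half-cylinder $\{w=s+i\vartheta:s>0,\ \vartheta\in\mathbb R/2\pi\mathbb Z\}$ conformally onto $F$. It is smooth up to the boundary, with $f'\ne0$. For $\phi=\varphi\circ f$,
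$$|D\Psi|\circ f=2|f'|^{-2}\,\big|\partial_w^2\phi-(f''/f')\partial_w\phi\big| .$$
The boundary values of $\phi$ are smooth. So $\phi=\phi_1+\phi_2$, where $\phi_1$ is smooth and compactly supported, and $\phi_2\in W^{2,4}$ vanishes at $s=0$. Thus
$$|\partial_w^2\phi_2+b|\le\tfrac12[\Psi]\,|f'|^2,\qquad b=\partial_w^2\phi_1-(f''/f')\partial_w\phi,\tag{5}$$
with $b$ continuous.

Fix $\eta>0$. By moving a smooth term, equal to $s^2c(\vartheta)$ near $s=0$, from $\phi_2$ to $\phi_1$, we arrange that $|\operatorname{Re}b|<\eta$ at $s=0$. Extend $\phi_2$ oddly in $s$, and extend $b$ and $|f'|$ evenly. The reflection changes $\partial_w^2\phi_2$ into $-\overline{\partial_w^2\phi_2}$. So (5) holds up to $2\eta$ for small negative $s$.

Now mollify $\phi_2$ with a radial kernel. The result vanishes at $s=0$, converges in $C^1$, and satisfies (5) up to $2\eta+o(1)$. This proves the claim.

Suppose now that $e\preceq(\delta,0)$. Then $e$ vanishes on the kernel of $[\cdot]$, so by Korn's inequality and Hahn–Banach it is a stress. By (2) and the Krein–Šmulian theorem, $D\mathcal T^\infty$ is weakly-* closed in the space of trace-free symmetric $L^\infty$ fields. The predual norm is $\int(\lambda_{\max}-\lambda_{\min})(R)$. By Hahn–Banach, $e$ has a representative for which this norm is less than $\delta'$. Adding a suitable integrable multiple of the identity finishes the proof. ∎

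**Lemma 4 (anisotropy gap).** *Suppose $J_n\rightharpoonup0$ in $\mathcal H$, $N(J_n)\le N_0$ and $\frac12\|J_n\|^2\to d$. Then*
$$\limsup_nQ(J_n)\Psi\le2(d-c_1d^5)[\Psi]\qquad(\Psi\in\mathcal T),$$
*where $c_1=c_1(N_0)>0$ and $c_1d^5\le d$.*

*Proof.* We first show that, for compactly supported divergence-free $U\in L^2$ and $0<\eta\le\frac12$,
$$\int(U_1^2-U_2^2)\le(1-\eta^2)\int|U|^2+C\eta^{5/2}|\operatorname{curl}U|(\mathbb R^2)^2.\tag{6}$$
We may assume that $U$ is smooth, with curl $\varpi$. Let $\Gamma=\{\xi:|\xi_1|<\eta|\xi|\}$, and let $k$ be $1_\Gamma$ minus its mean over the unit circle. That mean is at most $\frac12$. Since $\int\varpi=0$, polar coordinates give
$$\int k|\hat U|^2d\xi=-\iint\Big(\int_{\mathbb S^1}k(\theta)\log|\theta\cdot(x-y)|\,d\theta\Big)\varpi(x)\varpi(y)\,dx\,dy .$$
Because $k$ has mean zero, the inner integral is homogeneous of degree $0$. It is bounded by $C\|k\|_{L^2(\mathbb S^1)}\le C\sqrt\eta$. (This is the cancellation behind Delort's theorem.) Outside $\Gamma$ we have $|\hat U|\le\eta^{-1}|\hat U_2|$. Hence
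$$\|U\|_2^2\le C\sqrt\eta\,\|\varpi\|_1^2+2\eta^{-2}\|U_2\|_2^2,$$
which is (6).

Now let $[\Psi]=1$. Extend $D\Psi$ into $S$ as a continuous trace-free symmetric field $A$ with $|A|\le1$. Note that $J_n\to0$ uniformly on $S$.

Choose finitely many $\phi_i\in C_c^\infty$ such that $A$ has arbitrarily small oscillation on each support and $\sum\phi_i^2\le1$, with equality on a ball outside which $A$ is arbitrarily small. Write $J_n=\nabla^\perp\psi_n$ with $\psi_n\to0$ in $L^2_{loc}$. By Lemma 1, the fields $U_{n,i}=\nabla^\perp(\phi_i\psi_n)$ satisfy
$$U_{n,i}-\phi_iJ_n\to0\text{ in }L^2,\qquad\operatorname{curl}U_{n,i}-\phi_i\operatorname{curl}J_n\to0\text{ in }L^1 .$$
By Cauchy–Schwarz, $\sum_i\big(\int|\phi_i|\,d|\operatorname{curl}J_n|\big)^2\le CN_0^2$. Apply (6) to each $U_{n,i}$, in an eigenbasis of a value of $A$ on its support, and sum. This gives
$$\limsup Q(J_n)\Psi\le2d-2\eta^2d+C\eta^{5/2}N_0^2.$$
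Take $\eta=(d/C'N_0^2)^2$ with $C'$ large. ∎

## 3. Convex integration

Fix $I=(t_*,T]$. A *tolerance* is a positive nondecreasing function on $I$. The *error* of a curve $v$ is $e=\partial_tz-\mathcal B(v)$.

A *path* is a continuous curve $v:I\to\beta H+Z$ with $\|z\|_Z$ and $|\omega|(F)$ bounded, such that on each compact subinterval:

- $\omega$ is supported in a fixed ball;
- $e$ is piecewise continuous with values in $(\mathcal E,\|\cdot\|^*)$.

All inequalities below are pointwise in $t$.

**Lemma 5 (removing net forces).** *Let $v$ be a path with $\|z\|_Z\le A$, $e\preceq(\delta,\varepsilon)$ and $\int_I\varepsilon\le1$. For every $\eta>0$ there is a path $v-y$, with $y$ smooth in $x$, such that*
$$\|y\|_Z+\|\operatorname{curl}y\|_{L^1}+|E(v-y)-E(v)|\le\eta\int_{t_*}^t\varepsilon$$
*and whose error is $\preceq\big(\delta+C_\eta\varepsilon+\eta\int_{t_*}^t\varepsilon,\ 0\big)$. The constant $C_\eta$ depends on the path only through $A$ and $T$.*

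*Proof.* Use the laboratory frame that coincides with the body frame at $t_*$. The body stays in a ball determined by $A$ and $T$. Let $\Xi_j(t)\in\mathcal T^\infty$ be the fields given in the fluid, in laboratory coordinates, by $(1,0)$, $(0,1)$ and $x^\perp$. They span the kernel of $[\cdot]$.

Consider the fields $\nabla^\perp(\chi x_k/|x|^2)$ for $k=1,2$, and $\nabla^\perp\psi$. Here $\chi$ is radial, vanishes on $B_1$ and equals $1$ off $B_2$, while $\psi\in C_c^\infty(1<|x|<2)$ is radial with $\int\psi\ne0$. Their pairing $-\int\varphi\operatorname{curl}Y$ with the rigid fields $\nabla^\perp\varphi$ is nondegenerate. Dilating by a large factor $\rho$ and normalising, we get frozen fields $Y_j$ with
$$Y_j\Xi_i=\delta_{ij},\qquad\|Y_j\|_Z+\|\operatorname{curl}Y_j\|_{L^1}\le C/\rho .$$

Put $f_j=e\,\Xi_j$, so that $|f_j|\le C\varepsilon$ by Lemma 3. Put $y=\sum_j(\int_{t_*}^tf_j)Y_j$. The body velocity is unchanged, so the new error is
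$$\Big(e-\sum f_jY_j\Big)+Q(v)-Q(v-y).$$
The bracket vanishes on every $\Xi_j$, so by (2) it is $\preceq(\delta+C_\rho\varepsilon,0)$. The rest is a stress of size at most $C\|y\|_Z$. Take $\rho$ large. ∎

**Lemma 6 (jets).** *Let $R\ge0$ be a stress with $\int\operatorname{tr}R=\delta>0$. Let $0<\kappa\le1$ and let $K$ be a compact interval. There are $\rho$ and continuous, piecewise smooth $w_j:K\to\mathcal T_\rho$, vanishing at the endpoints of $K$, such that $\sup_K\|w_j\|_\flat\to0$ and*
$$\|w_j\|^2\le(1+\kappa)\delta,\qquad\|\operatorname{curl}w_j\|_{L^1(F)}\le C\sqrt\delta/\kappa,\qquad\partial_tw_j-Q(w_j)+R\preceq(\kappa\delta,0).$$
*The constant $C$ is absolute.*

*Proof.* It suffices to obtain the first and third bounds with $C\kappa$ in place of $\kappa$.

Take $g\in C_c^\infty((0,1);[0,1])$ with $\int g^2\ge\max(\frac12,1-\kappa)$. For $L>0$ put $\sigma=\kappa L/\|g'\|_\infty$, and let $\phi_\sigma$ be a radial mollifier supported in $B_\sigma$. For a unit vector $\xi$ put
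$$p_\xi=\int_0^1g(s)^2\phi_\sigma(\cdot-Ls\xi)\,ds .$$
Approximate $R$ by a finite sum of terms $b(x)\,\xi\otimes\xi$ with $0\le b\in C_c(F)$. Convolve each term with $p_\xi$ for $L$ small, and take Riemann sums. We obtain unit vectors $\xi_i$ and points $x_i$, at distance more than $3L$ from $S$, with
$$\Big\|R-\frac\delta n\sum_{i=1}^np_{\xi_i}(\cdot-x_i)\,\xi_i\otimes\xi_i\Big\|_{L^1}\le C\kappa\delta.\tag{7}$$

Put $c=\sqrt\delta/(\kappa^2\varrho)$, where $\varrho=\varrho_j\to0$ is chosen so that $K$ consists of $j$ periods of length $nL/c$. Divide each period into $n$ equal parts. In the $i$-th part, let $s$ run linearly from $0$ to $1$, and put $\xi=\xi_i$ and $X=x_i+Ls\xi$. Use coordinates in which $\xi=(1,0)$.

Fix $\chi_0\in C_c^\infty$ with $\|\partial_2^2\chi_0\|_2=1$, and set
$$\chi=\sqrt\delta\,\kappa^3\varrho\,\chi_0\Big(\frac{x_1-X_1}\varrho,\frac{x_2-X_2}{\kappa^2\varrho}\Big),\qquad a=(\partial_2^2\chi)^2,$$
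$$w^{(1)}=g(s)\nabla^\perp\partial_2\chi,\qquad w^{(2)}=c^{-1}g(s)^2\,\mathbb P\big[(a-\phi_\sigma*a)\xi\big].$$
Here $\mathbb P$ is the Leray projection of the plane, and $\int a=\delta$. By Newton's theorem, $a-\phi_\sigma*a$ is the Laplacian of a function supported within $\sigma+O(\varrho)$ of $X$. So both fields are compactly supported in $F$. Scaling gives
$$\|w^{(1)}+g\,\partial_2^2\chi\,\xi\|_2+\|w^{(2)}\|_2\le C\kappa\sqrt\delta,\qquad\|\operatorname{curl}(w^{(1)}+w^{(2)})\|_1\le C\sqrt\delta/\kappa.\tag{8}$$
Both fields tend to $0$ in $L^{3/2}$ as $\varrho\to0$.

For $f\in C_c^\infty(F)$, integration by parts gives
$$\int\nabla^\perp\partial_2f\cdot\Psi=2\int\big(\partial_2f\,(D\Psi)_{12}-\partial_1f\,(D\Psi)_{22}\big).$$
Apply this to $f=\partial_t(g\chi)$. Since $c\|\nabla\partial_1\chi\|_1\le C\kappa\delta$ and $c\|\nabla\chi\|_1\to0$, we get $\partial_tw^{(1)}\preceq(C\kappa\delta,0)$ for large $j$.

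Next,
$$(w^{(2)},\Psi)=c^{-1}g^2\int a\,\xi\cdot(\Psi-\phi_\sigma*\Psi).$$
By Korn's inequality, $|\Psi-\phi_\sigma*\Psi|\le C\sigma[\Psi]$ on the support of $a$. Differentiating in time, and putting $M=g^2(\phi_\sigma*a)\,\xi\otimes\xi$, we get
$$\partial_tw^{(2)}-g^2a\,\xi\otimes\xi+M\preceq(C\kappa\delta,0).$$

The field $M$ is bounded in $C_c^\infty(F)$, uniformly in $t$ and $j$. Its average $\overline M$ over a period converges to the sum in (7). Let $w^{(3)}$ be the orthogonal projection onto $\mathcal H$ of $-\operatorname{div}\int_{\min K}^t(M-\overline M)$. It takes values in a fixed $\mathcal T_\rho$ and vanishes at the end of each period. It tends to $0$ in $Z$, and its curl tends to $0$ in $L^1(F)$. As functionals, $\partial_tw^{(3)}=M-\overline M$.

Put $w_j=w^{(1)}+w^{(2)}+w^{(3)}$. By (8), $\|w_j\otimes w_j-g^2a\,\xi\otimes\xi\|_1\le C\kappa\delta$ for large $j$. Adding the three relations for the time derivatives and using (7) proves the lemma. ∎

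**Lemma 7.** *Let $v$ be a path with $e\preceq(\delta,0)$ and $\delta$ bounded, and let $\varepsilon$ be a tolerance.*

*(a) For each $b>0$ there is a path $v+w$ with error $\preceq(b\delta^{3/2}+\varepsilon,0)$ and*
$$\|w\|^2\le\delta+b\delta^{3/2}+\varepsilon,\qquad\|\operatorname{curl}w\|_{L^1(F)}\le C(\sqrt\delta+1/b)+\varepsilon .$$

*(b) For each bounded continuous $h\ge0$ there is a path $v+w$ with error $\preceq(\delta+\varepsilon,0)$ and*
$$\big|\tfrac12\|w\|^2-h\big|\le\varepsilon,\qquad\|\operatorname{curl}w\|_{L^1(F)}\le C\sqrt h+\varepsilon .$$

*In both cases, $\|w\|_\flat+\big|E(v+w)-E(v)-\frac12\|w\|^2\big|\le\varepsilon$.*

*Proof.* On a compact time interval, suppose that $w_j(t)\in\mathcal T_\rho$ is bounded in $\mathcal H$ and that $\|w_j\|_\flat\to0$ uniformly. Since $z(t)$ ranges over a compact subset of $L^2$, we have $v\otimes w_j\to0$ in $L^1$. Also $V_{w_j}\to0$, and $w_j\to0$ in $L^{4/3}_{loc}$. With (4) this gives, uniformly in $t$,
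$$\|\mathcal B(v+w_j)-\mathcal B(v)-Q(w_j)\|^*\to0,\qquad E(v+w_j)-E(v)-\tfrac12\|w_j\|^2\to0.\tag{9}$$

(a) Divide $I$ into compact intervals $K$, accumulating only at $t_*$, on each of which $e$ is nearly constant. By Lemma 3, on each $K$ the error is as close as we wish to a fixed stress $R\ge0$, whose trace integral $\delta_K>0$ exceeds $\inf_K\delta$ by as little as we wish. Add the field of Lemma 6 with $\kappa=\min(1,b\sqrt{\delta_K})$ and $j=j(K)$ large. By (9), the new error is $\preceq(b\delta^{3/2},\varepsilon')$ for any prescribed tolerance $\varepsilon'$. Since $\int_{t_*}^t\varepsilon'\le T\varepsilon'(t)$, Lemma 5 finishes the proof.

(b) Let $U\in C_c^\infty$ be a circular flow with $\|U\|_2=1$, so that $\operatorname{div}(U\otimes U)$ is the gradient of a compactly supported function. Choose a locally finite family of smooth functions $g_k(t)$ with compact supports in $I$, in which only consecutive supports overlap and $\frac12\sum g_k^2$ is close to $h$. Put
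$$w=\sum_kg_k(t)\,\varrho_k^{-1}U\big((x-x_k)/\varrho_k\big),$$
where $x_k$ alternates between two points of $F$. For small $\varrho_k$ we have $Q(w)=0$, and $\|\partial_tw\|^*$ is as small as we wish by (4). Conclude with (9) and Lemma 5. ∎

Define
$$\Phi(\delta)=\tfrac12\delta+\tfrac14\min(\delta,\delta^{3/2}).$$
It is increasing, and $\Phi(\delta+\delta')\le\Phi(\delta)+\delta'$ for $\delta,\delta'\ge0$.

**Proposition 8.** *Let $v$ be a path with $e\preceq(\delta,0)$ and $E(v)+\Phi(\delta)\le E_0-\varepsilon_*$, for some constant $E_0$ and some tolerance $\varepsilon_*$. Then there is a weak solution $v+w$ on $I$ with energy identically $E_0$. The field $w$ is bounded and continuous in $Z$, its curl is bounded in $L^1(F)$, and $\|w(t)\|_\flat\to0$ as $t\downarrow t_*$.*

*Proof.* We construct paths $v_q$, $q\ge1$, with errors $\preceq(\delta_q,0)$, and tolerances $\varepsilon_q$, such that
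$$\delta_q\le4^{-q},\qquad E_0-C4^{-q}\le E(v_q)\le E_0-2\delta_q-\varepsilon_q.\tag{10}$$
The hypothesis implies that $\delta$ is bounded. So Lemma 7(a), with $b$ and $\varepsilon$ small, gives $v_1$.

Given $v_q$, apply Lemma 7(a) with $b=2^{q-3}$. This gives $v'$ with
$$E(v_q)-\varepsilon\le E(v')\le E(v_q)+\tfrac9{16}\delta_q+2\varepsilon.$$
Then apply Lemma 7(b) with $h=(E_0-4^{-q}-E(v'))_+$. The result $v_{q+1}$ satisfies
$$\delta_{q+1}=\tfrac18\delta_q+2\varepsilon,\qquad\big|E(v_{q+1})-\max\big(E(v'),E_0-4^{-q}\big)\big|\le2\varepsilon .$$
For a small enough tolerance $\varepsilon$, (10) holds at step $q+1$, and
$$\|v_{q+1}-v_q\|+\|\operatorname{curl}(v_{q+1}-v_q)\|_{L^1(F)}\le C2^{-q},\qquad\|v_{q+1}-v_q\|_\flat\le2^{-q}(t-t_*).$$
We may also require $\|v_1-v\|_\flat\le t-t_*$. The uniform limit has the stated properties. ∎

## 4. The weak limit of classical solutions

Let $z_0\in\mathcal X$, $E_0=E(v_0)$ and $T=2$.

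**Approximating the datum.** First truncate $z_0$ by Lemma 2. Then, keeping the body velocity, cut the vorticity off near $\partial S$ and mollify it. The boundary cutoffs converge in $\mathcal H$: by Hardy's inequality they are uniformly bounded operators, and they converge on the dense set $\mathcal K+\nabla^\perp C_c^\infty(F)$.

Using (4), we obtain $z_0^n\to z_0$ in $\mathcal H$, with $\omega_0^n\in C_c^\infty(F)$ and $N(z_0^n)\le C$. By Lemma 1, $E(v_0^n)\to E_0$. If $\omega_0\in L^p$, then also $\omega_0^n\to\omega_0$ in $L^1$ and $\|\omega_0^n\|_p\le\|\omega_0\|_p$.

Such data generate global classical solutions $v^n$, whose vorticity is transported by an area-preserving flow and stays compactly supported [GS2]. By [GS1, Proposition 3], $\sup_{[0,T]}\|z^n\|$ is bounded in terms of $\|z_0^n\|$, $\beta$ and $T$. The energy $E(v^n)$ is constant. To see this, multiply the equations by $v^n$ and integrate over $B_\rho$; the flux through $\partial B_\rho$ is $O(1/\rho)$.

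**Tails.** Let $v$ be any weak solution that is bounded in $Z$, and let $a\ge\int_0^T|\ell|$. Let $\Psi\in\mathcal T$ vanish in $B_\rho$, with $\rho\ge a+2$. The frozen field $\Psi(s)$ with $\Psi(t)=\Psi$ vanishes in $B_{\rho-a}$. Using it as a test field gives
$$(z(t),\Psi)=(z(0),\Psi(0))+\int_0^t\!\!\int(z\otimes z+2\beta H\otimes z):D\Psi(s)\,dx\,ds.\tag{11}$$

For $v^n$, (11) and Lemma 1 give $N(z^n(t))\le C+C\int_0^tN(z^n)$. Hence $N(z^n(t))\le C$ on $[0,T]$.

By Ascoli's theorem, a subsequence converges weakly, uniformly in $t$, to a weakly continuous $N$-bounded curve $v^\infty$. The convergence is uniform in $\|\cdot\|_\flat$, in each $\|\cdot\|_\rho^*$, and for the body velocities. The limit is Lipschitz in time for each $\|\cdot\|_\rho^*$.

Let the finite measure $\nu$ be a vague limit of $\int_0^T(|z^n|^2+2|\beta H||z^n|)\,dt$. Passing to the limit in (11) gives
$$\sup_t\tau_\rho(z^\infty(t))\le\tau_{\rho-a}(z_0)+\nu(\{|x|\ge\rho-a\})\longrightarrow0\qquad(\rho\to\infty).\tag{12}$$

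**The defect.** Put
$$d(t)=E_0-E(v^\infty(t))=\lim_n\tfrac12\|v^n(t)-v^\infty(t)\|^2,\qquad g=c_1d^5 .$$
By Lemma 4, for every $t$ and every $\Psi\in\mathcal T$,
$$\limsup_n\big(\mathcal B(v^n)-\mathcal B(v^\infty)\big)\Psi\le2(d-g)[\Psi].\tag{13}$$

Let $t_*\in[0,T]$ be maximal such that $d=0$ almost everywhere on $(0,t_*)$. On $[0,t_*]$, the curve $v^\infty$ is a weak solution with properties 1 and 2 of the Theorem. In Section 5 we assume $t_*<T$.

## 5. A path satisfying the hypothesis of Proposition 8

Choose $T=s_0>s_1>\dots\to t_*$ so that each $s_k$ with $k\ge1$ is a Lebesgue point of $z^\infty:[0,T]\to\mathcal H$, and $\{g>0\}$ has positive measure in each $I_k=[s_{k+1},s_k]$.

### Step 1: gluing

**Lemma 9.** *There are a constant $N_1$ and a tolerance $G$ with the following property. Given any $\varepsilon_k\downarrow0$ and $\rho_k\uparrow\infty$, there are*

- *a continuous curve $v:I\to\beta H+Z$ with $N(z)\le N_1$,*
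- *a function $\delta$ with $0\le\delta\le N_1$,*
- *a continuous $\gamma:I\to[0,1]$ with $\int_{t_*}^t\gamma\ge G(t)$,*

*such that on $I_k$*
$$e\preceq(\delta,\varepsilon_k)\text{ on }\mathcal T_{\rho_k},\qquad\|v-v^\infty\|^*_{\rho_k}\le\varepsilon_k,\qquad E(v)+\Phi(\delta)\le E_0-\gamma+\varepsilon_k .$$
*Locally in time, $\partial_tz$ is a continuous multiple of some $\mathcal B(v^n)$ plus a weakly continuous $\mathcal H$-valued function.*

*Proof.* Choose a compact interval $I_k'$ in the interior of $I_k$, and $g_k\in(0,1)$, such that $m_k=|\{g>g_k\}\cap I_k'|>0$.

On $I_k$ we take $v=v^{n_k}$ and $\delta=\gamma=0$, except for two kinds of modification: one inside $I_k'$, and one near each $s_k$. Each works for all large enough indices, so the $n_k$ are chosen last. Below, $\rho=\rho_k$. The symbol $o(1)$ denotes a quantity that can be made arbitrarily small uniformly in $t$, with functionals measured in $\|\cdot\|^*_\rho$.

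Since $\mathcal B$ and $E$ are quadratic, a combination $v=(1-\theta)v_1+\theta v_2$ with $\theta=\theta(t)$ satisfies
$$\begin{aligned}e&=(1-\theta)e_1+\theta e_2+\theta(1-\theta)\mathcal B(v_1-v_2)+\theta'(v_2-v_1),\\E(v)&=(1-\theta)E(v_1)+\theta E(v_2)-\tfrac12\theta(1-\theta)\|v_1-v_2\|^2.\end{aligned}\tag{14}$$

*Saving energy in $I_k'$.* Let a bar denote mollification in time at scale $\sigma$. Put $\bar v=\overline{v^\infty}$, and let $\Sigma(t)$ be the corresponding average of $\|v^\infty(\cdot)-\bar v(t)\|^2$. Then $E(\bar v)=E_0-\bar d-\frac12\Sigma$.

By (13) and Fatou's lemma,
$$\partial_t\bar v-\overline{\mathcal B(v^\infty)}\preceq\big(2(\bar d-\bar g),0\big).$$
The difference $\overline{\mathcal B(v^\infty)}-\mathcal B(\bar v)$ is the average of $\mathcal B(v^\infty(\cdot)-\bar v(t))$. By (3) and the continuity of the body velocity, it is $\preceq(\Sigma,o(1))$ on $\mathcal T_\rho$ as $\sigma\to0$. So the error of $\bar v$ is
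$$\preceq\big(2(E_0-E(\bar v)-\bar g),\,o(1)\big)\quad\text{on }\mathcal T_\rho .$$

Fix $L$ large. Among the intervals of the grid $L\sigma\mathbb Z$ contained in $I_k'$, call one *good* if $\bar g\ge g_k$ throughout it. By Lebesgue's differentiation theorem, the good intervals have total length at least $m_k/2$ when $\sigma$ is small. Put $\theta=\theta_k\sin^2(\pi t/L\sigma)$ on the good intervals and $\theta=0$ elsewhere. Put $v=(1-\theta)v^n+\theta\bar v$.

Since $\|\bar v-v^\infty\|_\rho^*\le C_\rho\sigma$, the term $\theta'(\bar v-v^n)$ is $o(1)$ if we take $L$ large, then $\sigma$ small, then $n$ large. By (3) and (14), $e\preceq(\delta,o(1))$ on $\mathcal T_\rho$, where
$$\delta=\theta(1-\theta)\|v^n-\bar v\|^2+2\theta(E_0-E(\bar v)-\bar g)\le C\theta,$$
$$E(v)+\tfrac12\delta=E_0-\theta\bar g+o(1).$$
Choose $\theta_k\in(0,1)$, depending only on $g_k$ and $C$, so that $\frac14(C\theta)^{3/2}\le\frac12g_k\theta$ for $\theta\le\theta_k$. Then the energy inequality holds with $\gamma=\frac12g_k\theta$. Moreover $\int_{I_k}\gamma\ge g_k\theta_km_k/8$. This lower bound does not depend on $\varepsilon_k$ or $\rho_k$, and it defines $G$.

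*Changing the index at $s=s_k$, $k\ge1$.* Put $a=v^\infty(s)$. Let $v^\pm$ equal $v^{n_k}$ before $s$ and $v^{n_{k-1}}$ after $s$.

Choose $b\in\mathcal T$ with $b-\mathcal B(a)=o(1)$. This is possible because $\beta H+\mathcal T$ is dense, and for $a'$ in this set an integration by parts represents $\mathcal B(a')$ by an element of $\mathcal T$.

Fix a cutoff $\xi(t)$ equal to $1$ near $s$ and supported between $I_k'$ and $I_{k-1}'$. Let $\theta$ be a cutoff equal to $1$ near $s$ and supported in $[s-\sigma,s+\sigma]$, with $|\theta'|\le C/\sigma$. Set
$$y(t)=\int_{s-\sigma}^t\big(\theta'(a-v^\infty)-\theta b\big)\,dt',\qquad v=(1-\theta)v^\pm+\theta a-\xi y .$$
Since $s$ is a Lebesgue point, $\sup_t\|y\|\to0$ as $\sigma\to0$. Also $N(y)\le C+2\sigma N(b)\le C+1$ for small $\sigma$. By (14),
$$e=\theta(1-\theta)\mathcal B(v^\pm-a)+\theta(b-\mathcal B(a))+\theta'(v^\infty-v^\pm)+o(1).$$

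Take $\sigma$ small and then both indices large. By (3), $e\preceq(\delta,o(1))$ on $\mathcal T_\rho$, with $\delta=\theta(1-\theta)\|v^\pm-a\|^2$. On the support of $\theta$, the field $v^\pm$ is weakly close to $a$, so $\|v^\pm-a\|^2=2d(s)+o(1)$. Hence
$$E(v)+\Phi(\delta)\le E(v)+\delta=E_0-\theta^2d(s)+o(1).$$

In both modifications $v-v^\infty=o(1)$ in $\|\cdot\|^*_\rho$. The remaining assertions follow from the formulas for $v$ and Lemma 1. ∎

### Step 2: removing the far field

**Lemma 10.** *There is $N_2$ such that, for every tolerance $\varepsilon$, there is a path with $N(z)\le N_2$, $v(t)\rightharpoonup v^\infty(t_*)$ as $t\downarrow t_*$, and*
$$e\preceq(\delta,\varepsilon),\qquad E(v)+\Phi(\delta)\le E_0-\gamma+\varepsilon .$$
*Here $\gamma:I\to[0,1]$ is continuous and $\int_{t_*}^t\gamma\ge G(t)$.*

*Proof.* Let $\eta_k\downarrow0$. Let $\zeta(t)$ be affine in $t$ on each $I_k$, with $\zeta(s_k)=\zeta_{\eta_k}$. Choose $\rho_k$ so that $\zeta$ is supported in $B_{\rho_k}$ on $I_k$. Take $v$ from Lemma 9, and put $\tilde v=v-P^*z$ as in Lemma 2.

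Then $(\tilde z,\Psi)=(z,\Psi-P\Psi)$, where
$$\Psi-P\Psi=\Psi^K+\nabla^\perp(\zeta\varphi^\circ)\in\mathcal T_{\rho_k}.$$
This formula, (4) and the last assertion of Lemma 9 show that $\tilde v$ is a path. Its error is
$$\begin{aligned}\tilde e\Psi={}&e(\Psi-P\Psi)+\big\{Q(v)(\Psi-P\Psi)-Q(\tilde v)\Psi\big\}\\&+\Big\{\int_Fv\cdot L_VP\Psi-\int_FP^*z\cdot L_V\Psi-(z,\dot P\Psi)\Big\}.\end{aligned}$$
We estimate it on $I_k$. Now $o(1)$ means small when first $\eta_k$, and then $\varepsilon_k$, is small.

By Lemma 2, the first term is $\preceq(\delta,o(1))$.

By Lemma 2 and $Q(H)=0$, the first brace equals
$$\int\zeta(1-\zeta)\,z\otimes z:D\Psi+o(1)\|\Psi\|_* .$$
So it is $\preceq(\delta_0,o(1))$, with $\delta_0=\int\zeta(1-\zeta)|z|^2$.

For the second brace, let $h$ be the bounded harmonic extension of $V\cdot\nabla\varphi^\circ|_{\partial S}$. The fields $\nabla^\perp h$ and $L_V\Psi^K$ are curl-free and lie in $L^2(F)$, so they are orthogonal to $P^*z$. Therefore
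$$\int_FP^*z\cdot L_V\Psi=\int_F z\cdot\nabla^\perp\big((1-\zeta)(V\cdot\nabla\varphi^\circ-h)\big).$$
Also $\int H\cdot L_VP\Psi=0$ and $x^\perp\cdot\nabla\zeta=0$. The second brace is thus
$$\int_F z\cdot\nabla^\perp((1-\zeta)h)+(z,\Theta),\qquad\Theta=\nabla^\perp\big(\varphi^\circ(\partial_t\zeta-\ell\cdot\nabla\zeta)\big).$$

We have $|h|+|x|^2|\nabla h|\le C\|\Psi\|_*$ for $|x|\ge2$, and $\|\nabla\zeta\|_2\le C\eta_k$. So the integral is $o(1)\|\Psi\|_*$. The field $\Theta\in\mathcal T_{\rho_k}$ vanishes in $B_{1/\eta_k}$, and $[\Theta]\le C(1+|I_k|^{-1})\|\Psi\|_*$ by (2). Hence, by (12),
$$|(z,\Theta)|\le\big(\tau_{1/\eta_k}(z^\infty)+\varepsilon_k\big)[\Theta]=o(1)\|\Psi\|_* .$$

Altogether $\tilde e\preceq(\delta+\delta_0,o(1))$. Since $1-\zeta^2\ge2\zeta(1-\zeta)$, Lemma 2 gives $E(\tilde v)\le E(v)-\delta_0+o(1)$. Therefore
$$E(\tilde v)+\Phi(\delta+\delta_0)\le E_0-\gamma+o(1).$$
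Choose all the $\eta_k$, and then all the $\varepsilon_k$, so that these $o(1)$ terms are at most $\varepsilon(s_{k+1})$. Finally, $(\tilde z-z^\infty,\Psi)\to0$ as $t\downarrow t_*$ for each fixed $\Psi\in\mathcal T$. ∎

### Step 3: slowing down

**Proposition 11.** *There is a path satisfying the hypothesis of Proposition 8, with $v(t)\rightharpoonup v^\infty(t_*)$ as $t\downarrow t_*$.*

*Proof.* Take $v$ from Lemma 10, with $\varepsilon$ to be chosen. No constant below depends on $\varepsilon$. For a small $c>0$ put
$$\mu(s)=c\int_{t_*}^s\gamma\ \ge\ cG(s),\qquad\lambda=1-\mu\ge\tfrac12 .$$

Let $W$ be the frozen field given in laboratory coordinates by $\beta\chi(x/\rho)\,x^\perp/(2\pi|x|^2)$, with $\chi$ as in Lemma 5 and $\rho$ large. It is a steady circular flow vanishing near the body, so $Q(W)=0$. Put $u=v-W\in Z$, and define
$$\hat v(t)=(W+\lambda u)(s(t)),\qquad s'=\lambda(s),\quad s(t_*)=t_* .$$
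This path has body velocity $\lambda V$. Since $\partial_sW=\Lambda(V;W)$, its error is
$$\hat e=\lambda^2e-c\lambda\gamma u+\lambda^2Q(v)-Q(\hat v)=\lambda^2e-c\lambda\gamma u-\lambda\mu(W\otimes u+u\otimes W),$$
with the right-hand side evaluated at $s(t)$.

We claim that, for suitable $\rho$, there are $c_0,C_1>0$ and $\hat\delta$ with
$$\hat e\preceq(\hat\delta,\varepsilon+C_1c\gamma),\qquad E(\hat v)+\Phi(\hat\delta)\le E_0-\tfrac14\gamma-c_0\mu+\varepsilon.\tag{15}$$
Here $C_1$ is a bound for $\|u\|^*$, which depends only on $N_2$ and $\rho$.

If $\beta=0$, then $W=0$, and $E_0>0$ because $t_*<T$. Take $\hat\delta=\lambda^2\delta$. Since $E(\hat v)=\lambda^2E(v)$ and $\Phi(\lambda^2\delta)\le\lambda^2\Phi(\delta)$, (15) holds with $c_0=E_0$.

If $\beta\ne0$, write $u=z+(\beta H-W)$. The quantity $A=\int|W||u|$ is bounded independently of $\rho$, whereas $\|u\|\to\infty$ as $\rho\to\infty$, uniformly in $s$. Fix $\rho$ so that $\frac12\|u\|^2\ge3A+1$. Then
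$$E(\hat v)=E(v)-(\mu-\tfrac12\mu^2)\|u\|^2-\mu\int W\cdot u\le E(v)-\mu(2A+1).$$
So (15) holds with $\hat\delta=\delta+2\mu A$ and $c_0=1$.

Now apply Lemma 5 to $\hat v$. The resulting path $v'$ has error $\preceq(\delta',0)$, and
$$E(v')+\Phi(\delta')\le E_0-\tfrac14\gamma-c_0\mu+\varepsilon+C_\eta(\varepsilon+C_1c\gamma)+4\eta(T\varepsilon+C_1\mu).$$
Choose first $\eta=c_0/(8C_1)$. Then choose $c\le1/(4C_\eta C_1)$ small. Finally choose $\varepsilon=c'G$ with $c'$ small. Since $\mu\ge cG$, the right-hand side is at most $E_0-\frac14c_0c\,G(s(t))$, and $G(s(t))$ is a tolerance. The weak limit at $t_*$ is unchanged. ∎

## 6. Proof of the Theorem

**Properties 1 and 2.** Use $v^\infty$ on $[0,t_*]$. If $t_*<T$, continue it by the solution given by Propositions 11 and 8. The two pieces match weakly at $t_*$. So we obtain a weak solution on $[0,2]$ that is bounded in $Z$ and has properties 1 and 2.

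By (11), $z(t)\in\mathcal X$ for every $t$. Restart at a time in $[1,2]$ at which the energy equals $E_0$, and iterate. This gives a global solution.

**Property 3 for $p=1$.** The $\omega^n(t)$ are rearrangements of an $L^1$-convergent sequence, so they are uniformly integrable. Hence $\omega^\infty(t)\in L^1$. Every later operation preserves absolute continuity of the vorticity.

**Property 3 for $p>1$.** We show that $d\equiv0$. The solution is then $v^\infty$, and $\|\omega(t)\|_p\le\|\omega_0\|_p$.

Since $\|z^n\|\le C$, the particles whose distance from the origin grows by more than $\rho$ during $[0,T]$ fill an area $O(\rho^{-2})$. With the $L^p$ bound, this shows that $\omega^n(t)$ is tight in $L^q$ for $1\le q<p$.

Let $\psi_n$ be the stream function, vanishing on $S$, of the $\mathcal H_0$ part of $z^n(t)-z^\infty(t)$. For $6\le q'<\infty$, it tends to $0$ in $L^{q'}_{loc}$. By Lemma 1 and the Gagliardo–Nirenberg inequality, it is bounded in $L^{q'}$ up to bounded additive constants. Therefore
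$$2d(t)=-\lim_n\int_F\psi_n\,(\omega^n-\omega^\infty)=0.$$

**Fixed obstacle.** Require all fields to vanish on $S$, so that $\mathcal K=0$ and $\Lambda=0$. The classical solutions are those of Kikuchi [K], and the bound on $\|z^n\|$ follows from the same computation as in [GS1]. In Lemma 5, keep only the rigid fields tangent to $\partial S$, if there are any. Nothing else changes.

**Whole plane.** Take $F=\mathbb R^2$. Let $H$ be a smooth circular flow whose curl is supported in $B_1$ and has integral $1$. Again $\mathcal K=0$, $\Lambda=0$ and $Q(H)=0$. Normalise $\varphi^\circ$ and $\psi_n$ to have mean zero on $B_1$. In Lemma 2, $\operatorname{curl}\tilde z$ is then $\zeta\operatorname{curl}z$ plus a multiple of $1_{B_1}$ of mass at most $|\operatorname{curl}z|(\mathbb R^2)$, which affects no estimate. In Lemma 3, ordinary mollification suffices. The rest is unchanged. ∎
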